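\documentclass[12pt]{article}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.25cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Gin}{\operatorname{Gin}_{\infty}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tod}{\overset{\mathrm{d}}{\rightarrow}}
\newcommand{\toP}{\overset{\mathbb{P}}{\rightarrow}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
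\renewcommand{\geq}{\geqslant}

\title{An Elementary Proof of Second-Moment Universality\\ for Hard-Edge Determinant Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A_n$ and $B_n$ be independent complex Girko matrices with bounded entry densities and circular second moments. Assuming finite moments of all orders, Vianna proved that $\det(A_n-wB_n/\sqrt n)/\det A_n$ converges in law to a universal random entire function whose zeros form the infinite Ginibre process. We give a short proof that uses no local law, no rigidity estimate, and no earlier universality theorem. The facts needed about the small singular values and singular vectors of $A_n$ follow from one identity for the rows of $A_n^{-1}$, together with a small-ball bound, exchangeability, and the classical central limit theorem. The same proof covers triangular arrays and several perturbation directions. A minor change shows that, for fixed entry laws, no moment beyond the second is needed.
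\end{abstract}

\section{Preliminaries}

\subsection{Model and assumptions}

We work with square matrices of independent, identically distributed, centered complex entries of variance one, known as Girko matrices. When the entries are standard complex Gaussian, we speak of a Ginibre matrix and write $G_n^{\mathrm{Gin}}$.

\begin{assumption}\label{ass}
The $n\times n$ Girko matrices $A_n$ and $B_n$ are independent. There is a constant $L\geq1$ such that, for all $n$, an entry $\Xi$ of either matrix has a density on $\C$ bounded by $L$ and satisfies
\begin{equation}\label{eq:moments}
\E[\Xi]=\E[\Xi^2]=0,\qquad \E|\Xi|^2=1,\qquad \E|\Xi|^4\leq L .
\end{equation}
The two entry laws may be different and may depend on $n$.
\end{assumption}

This includes Assumption~1.1 of \citet{Vianna}, as well as the triangular arrays in Appendix~B of that paper. Both matrices are invertible almost surely, and we put $M_n:=A_nB_n^{-1}$.

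\subsection{Notation}

Constants $c,C>0$ depend only on $L$ and may change from line to line. We write $[n]=\{1,\dots,n\}$. For a vector $x$, the Euclidean norm is $|x|$ and the largest modulus of a coordinate is $\|x\|_\infty$. The singular values of a square matrix are $s_1\leq s_2\leq\cdots$, and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm.

The space $\Hol(\C^r)$ of entire functions carries the topology of locally uniform convergence, which is separable and completely metrizable. Point measures carry the vague topology. For nonzero $f\in\Hol(\C)$, the measure $\mathcal Z(f)$ counts the zeros of $f$ with multiplicity. Finally, $\Gin$ is the determinantal process with kernel
\[
K_\infty(z,w)=\pi^{-1}\exp\bigl(z\overline w-|z|^2/2-|w|^2/2\bigr)
\]
relative to Lebesgue measure, and $0<R_1<R_2<\cdots$ are the moduli of its points.

\subsection{Three elementary tools}

The first tool is Theorem~3.2 of \citet{Billingsley}.

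\begin{lemma}[Converging together]\label{lem:together}
Consider random elements of a separable metric space with metric $\varrho$. Suppose that $\zeta_{n,k}\tod\zeta^{(k)}$ as $n\to\infty$ for each $k$, that $\zeta^{(k)}\tod\zeta$ as $k\to\infty$, and that $\lim_k\limsup_n\Pr(\varrho(\zeta_n,\zeta_{n,k})>\varepsilon)=0$ for all $\varepsilon>0$. Then $\zeta_n\tod\zeta$.
\end{lemma}

In the next two lemmas, $\xi$ is a vector of independent copies of an entry of $A_n$, or of an entry of $B_n$.

\begin{lemma}[Small balls]\label{lem:ball}
If $P$ is a deterministic orthogonal projection of rank $d\geq1$, then
\[
\Pr\bigl(|P\xi|\leq t\sqrt d\bigr)\leq(Ct)^d,\qquad t>0 .
\]
In particular, $\E|P\xi|^{-4}\leq C/d^2$ when $d\geq5$.
\end{lemma}

This is a complex variant of a bound of \citet{RV}. It is proved in Appendix~\ref{app:ball}.

\begin{lemma}[Central limit theorem]\label{lem:clt}
Fix $m$. Let $F_n$ be a random matrix with $m$ orthonormal rows, measurable for a $\sigma$-field $\mathcal F_n$ independent of $\xi$. Suppose that the largest modulus $\delta_n$ of an entry of $F_n$ tends to zero in probability. Then, for every bounded continuous $g$,
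\[
\E[g(F_n\xi)\mid\mathcal F_n]\toP\E[g(\gamma)],
\]
where $\gamma$ is a standard complex Gaussian vector in $\C^m$.
\end{lemma}

\begin{proof}
By passing to subsequences along which $\delta_n\to0$ almost surely and conditioning, we may take $F_n$ deterministic. For a unit vector $t\in\C^m$, the row $\beta=t^*F_n$ has norm one. By \eqref{eq:moments}, $\Re\sum_j\beta_j\xi_j$ has variance $1/2$, and $\sum_j\E|\beta_j\xi_j|^4\leq Lm\delta_n^2\to0$. Apply Lyapunov's theorem and the Cram\'er--Wold device.
\end{proof}

\section{Main results}

The three theorems below are Theorems~2.1, 2.2 and~2.4 of \citet{Vianna}, under weaker hypotheses.

\subsection{The scalar determinant field}

The object of study is the random polynomial
\[
Q_n(w):=\frac{\det(A_n-wB_n/\sqrt n)}{\det A_n}.
\]
Its limit is built from the hard-edge process $0<X_1<X_2<\cdots$ of the Gaussian model. This process is defined by the classical limit
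\begin{equation}\label{eq:gaussian}
\bigl(k\,s_j(G_k^{\mathrm{Gin}})^2\bigr)_{j\leq K}\tod(X_j)_{j\leq K}\qquad\text{as }k\to\infty,\text{ for each fixed }K;
\end{equation}
see \citet{Forrester} or \citet[Theorem~6.3]{TV}. Put $D_j:=X_j^{-1/2}$ and $\bD:=(D_j)_{j\geq1}$. Take an infinite array of independent standard complex Gaussians, independent of $\bD$, with upper left $K\times K$ corner $G_K$, and set
\[
Q^{[K]}(w):=\det\bigl(I_K-w\diag(D_1,\dots,D_K)G_K\bigr).
\]

\begin{theorem}[Scalar determinant field]\label{thm:field}
As $K\to\infty$, the polynomials $Q^{[K]}$ converge in probability in $\Hol(\C)$ to a random entire function $Q$ with $Q(0)=1$. Under Assumption~\ref{ass}, $Q_n\tod Q$ in $\Hol(\C)$.
\end{theorem}

\begin{proof}
We drop the index $n$ from matrices. Choose a measurable singular-value decomposition
\[
T:=\frac{A^{-1}}{\sqrt n}=V\diag(D_{n,1},\dots,D_{n,n})U^*,\qquad D_{n,j}=\frac1{\sqrt n\,s_j(A)},
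\]
and let $\bD_n:=(D_{n,1},\dots,D_{n,n},0,\dots)\in\ell^2$. Steps~1 and~2 concern $A$ alone and give $\bD_n\tod\bD$. Steps~3 and~4 bring in $B$.

\medskip
\noindent\emph{Step 1: the rows of the inverse.}
Let $a_1,\dots,a_n$ be the columns of $A$ and $y_1,\dots,y_n$ the rows of $A^{-1}$. For $J\subseteq[n]$, let $P_J$ be the orthogonal projection onto $\{a_j:j\notin J\}^\perp$. It has rank $|J|$ and is independent of $(a_j)_{j\in J}$. Multiplying $I=\sum_ja_jy_j$ by $P_J$ gives the basic identity
\begin{equation}\label{eq:basic}
P_J=\sum_{j\in J}(P_Ja_j)\,y_j .
\end{equation}
We deduce from it that
\begin{equation}\label{eq:two}
\mu_n:=\frac1n\sum_{i=1}^n|y_i|^4\ \text{ is tight},\qquad\quad
\E\sum_{j>k}D_{n,j}^2\leq\frac Ck\quad(k\geq4).
\end{equation}

For $J=\{l\}$, the identity gives $|y_l|=1/|P_Ja_l|$. Hence $\kappa:=\max(1,|y_1|,\dots,|y_4|)$ is tight, by Lemma~\ref{lem:ball} with $d=1$. For $i>4$ and $J=[4]\cup\{i\}$, isolate the $i$-th term of \eqref{eq:basic} and take operator norms:
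\begin{equation}\label{eq:Z}
|y_i|\leq\kappa Z_i,\qquad Z_i:=\frac{1+\sum_{l\leq4}|P_Ja_l|}{|P_Ja_i|}.
\end{equation}
Given $P_J$, the numerator and denominator of $Z_i$ are independent. The numerator has conditional fourth moment at most $C$, because $P_J$ has rank five and $\E|v^*a_l|^4\leq L+2$ for every deterministic unit vector $v$. Lemma~\ref{lem:ball} with $d=5$ then gives $\E Z_i^4\leq C$. Thus $\mu_n\leq\kappa^4(1+n^{-1}\sum_{i>4}Z_i^4)$ is tight.

For the second claim, take $4\leq k<i\leq n$ and $J=[k]\cup\{i\}$. If $l\leq k$, then $y_la_j=0$ for all $j>k$, so $y_l(I-P_{[k]})=0$. Multiplying \eqref{eq:basic} on the right by $I-P_{[k]}$ therefore leaves only the $i$-th term, and
\[
|y_i(I-P_{[k]})|\leq1/|P_Ja_i|.
\]
Since $TP_{[k]}$ has rank at most $k$, the Eckart--Young inequality and Lemma~\ref{lem:ball} yield
\[
\E\sum_{j>k}D_{n,j}^2\leq\E\|T-TP_{[k]}\|_{\HS}^2=\frac1n\sum_{i>k}\E|y_i(I-P_{[k]})|^2\leq\frac Ck .
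\]
This proves \eqref{eq:two}. The first claim applies equally to $A^\top$, so the columns of $T$ are uniformly short:
\begin{equation}\label{eq:theta}
\theta_n:=\max_j|Te_j|\leq\Bigl(\frac1{n^2}\sum_j|A^{-1}e_j|^4\Bigr)^{1/4}\toP0 .
\end{equation}

\medskip
\noindent\emph{Step 2: the hard edge.}
Fix $k$, and let $Y$ be the $k\times n$ matrix with rows $y_1,\dots,y_k$. Let $\mathcal S$ be the $\sigma$-field generated by the unordered set $\{a_1,\dots,a_n\}$. Permuting the columns of $A$ preserves its law and permutes the rows of $A^{-1}$. So, given $\mathcal S$, the rows of $Y$ are a uniform sample without replacement from the rows of $A^{-1}$. The matrices $y_i^*y_i$ have average $T^*T$ and norms $\|y_i^*y_i\|_{\HS}=|y_i|^2$. The usual variance bound for a sample mean gives
\begin{equation}\label{eq:sample}
\E\bigl[\|k^{-1}Y^*Y-T^*T\|_{\HS}^2\bigm|\mathcal S\bigr]\leq\mu_n/k .
\end{equation}

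Next we show that the entries of $Y$ are small. Let $\Pi$ be the projection onto the span of the first $K$ columns of $V$. Then $|T_{ij}|\leq|\Pi e_i|\,\theta_n+|e_i^*(I-\Pi)T|$. Hence, for $l\leq k$,
\[
\E\bigl[\|y_l\|_\infty^2\bigm|\mathcal S\bigr]=\sum_i\max_j|T_{ij}|^2\leq2K\theta_n^2+2\sum_{j>K}D_{n,j}^2 .
\]
Let $n\to\infty$ and then $K\to\infty$. By \eqref{eq:two} and \eqref{eq:theta}, the conditional expectation tends to zero in probability, and therefore $\|y_l\|_\infty\toP0$.

Write $P_{[k]}=WW^*$, where $W$ is an $n\times k$ matrix with orthonormal columns that is a measurable function of $a_{k+1},\dots,a_n$. Consider the $k\times k$ matrix $H:=W^*(a_1,\dots,a_k)$. Multiplying \eqref{eq:basic}, with $J=[k]$, on the left by $W^*$ gives
\[
W^*=HY .
\]
We use this relation twice. First, $\E\|H\|_{\HS}^2=k^2$ and the entries of $Y$ are uniformly small, so the largest entry of $W$ tends to zero in probability. Lemma~\ref{lem:clt}, with $F_n=I_k\otimes W^*$, gives
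\[
H\tod G_k^{\mathrm{Gin}}\qquad\text{as }n\to\infty .
\]
Second, $H$ is invertible and $Y=H^{-1}W^*$, so the nonzero eigenvalues of $k^{-1}Y^*Y$ are the numbers $1/(k\,s_j(H)^2)$. By Weyl's inequality and \eqref{eq:sample},
\[
\Pr\Bigl(\max_{j\leq k}\Bigl|D_{n,j}^2-\frac1{k\,s_j(H)^2}\Bigr|>\varepsilon\Bigr)\leq\E\min\Bigl(1,\frac{\mu_n}{k\varepsilon^2}\Bigr).
\]
As $\mu_n$ is tight, the right side tends to zero as $k\to\infty$, uniformly in $n$. Lemma~\ref{lem:together} and \eqref{eq:gaussian} now give $(D_{n,j})_{j\leq K}\tod(D_j)_{j\leq K}$ for each $K$. By Fatou's lemma, the tail bound in \eqref{eq:two} passes to $\bD$, so $\bD\in\ell^2$ almost surely. That tail bound and a second use of Lemma~\ref{lem:together} give
\begin{equation}\label{eq:l2}
\bD_n\tod\bD\qquad\text{in }\ell^2 .
\end{equation}

\medskip
\noindent\emph{Step 3: a finite corner.}
With $\widetilde B:=U^*BV$, we have
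\[
Q_n(w)=\det(I-wTB)=\det\bigl(I-w\diag(D_{n,1},\dots,D_{n,n})\widetilde B\bigr).
\]
Let $\widetilde B_K$ be the upper left $K\times K$ corner of $\widetilde B$, and put
\[
Q_n^{[K]}(w):=\det\bigl(I_K-w\diag(D_{n,1},\dots,D_{n,K})\widetilde B_K\bigr).
\]
The entries $\widetilde B_{ab}=\sum_{i,j}\overline{U_{ia}}V_{jb}B_{ij}$ are linear forms in the entries of $B$, with orthonormal coefficient vectors that depend only on $A$. Since $D_{n,a}\overline{U_{ia}}=(Ve_a)^*Te_i$, the coefficients for $a\leq K$ have modulus at most $\theta_n/D_{n,K}$. This tends to zero in probability by \eqref{eq:theta} and \eqref{eq:l2}. Lemma~\ref{lem:clt}, with $\mathcal F_n=\sigma(A)$, gives
\[
\E[f(\bD_n)g(\widetilde B_K)]\to\E[f(\bD)]\,\E[g(G_K)]
\]
for bounded continuous $f$ and $g$. Hence $(\bD_n,\widetilde B_K)\tod(\bD,G_K)$, and
\begin{equation}\label{eq:fixedK}
Q_n^{[K]}\tod Q^{[K]}\qquad\text{in }\Hol(\C).
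\end{equation}

\medskip
\noindent\emph{Step 4: removing the truncation.}
For $t\geq0$ and $d\in\ell^2$, define, with a sum over finite sets of positive integers,
\[
\Phi_t(d):=\sum_S|S|!\,t^{|S|}\prod_{j\in S}|d_j|^2=\int_0^\infty e^{-s}\prod_{j\geq1}(1+st|d_j|^2)\,\mathrm ds .
\]
This function is finite and continuous on $\ell^2$, by dominated convergence. Indeed, every point of $\ell^2$ has a neighborhood on which $t\sum_{j>m}|d_j|^2\leq1/2$ and $t\max_j|d_j|^2\leq b$ for some fixed $m$ and $b$. There the integrand is continuous in $d$ and at most $e^{-s/2}(1+bs)^m$. Consequently the part of the sum with $S\not\subseteq[K]$,
\[
\Phi_{t,K}(d):=\Phi_t(d)-\Phi_t(d_1,\dots,d_K,0,\dots),
\]
is continuous in $d$, nondecreasing in $t$, and tends to zero as $K\to\infty$.

The square-free monomials in the entries of $B$ are orthonormal in $L^2$. A minor of order $p$ is a signed sum of $p!$ of them, and distinct minors share none. So the minors of $B$ are orthogonal, and those of order $p$ have second moment $p!$. Given $A$, the same holds for $\widetilde B$, because the Cauchy--Binet formula $\wedge^p\widetilde B=(\wedge^pU)^*(\wedge^pB)(\wedge^pV)$ is a unitary transformation of the minors of order $p$. Expanding in principal minors,
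\[
Q_n(w)-Q_n^{[K]}(w)=\sum_{S\subseteq[n],\ S\not\subseteq[K]}(-w)^{|S|}\Bigl(\prod_{j\in S}D_{n,j}\Bigr)\det\widetilde B_{S,S},
\]
and therefore
\begin{equation}\label{eq:pointwise}
\E\bigl[|Q_n(w)-Q_n^{[K]}(w)|^2\bigm|A\bigr]=\Phi_{|w|^2,K}(\bD_n).
\end{equation}
For entire $f$, the mean-value inequality gives $\sup_{|w|\leq R}|f|^2\leq(\pi R^2)^{-1}\int_{|w|\leq2R}|f|^2$. With conditional Markov's inequality, we obtain
\begin{equation}\label{eq:uniform}
\Pr\Bigl(\sup_{|w|\leq R}|Q_n-Q_n^{[K]}|>\varepsilon\Bigr)\leq\E\min\bigl(1,4\varepsilon^{-2}\Phi_{4R^2,K}(\bD_n)\bigr).
\end{equation}
By \eqref{eq:l2}, the right side converges as $n\to\infty$ to
\[
\eta_K:=\E\min\bigl(1,4\varepsilon^{-2}\Phi_{4R^2,K}(\bD)\bigr),
\]
and $\eta_K\to0$ by dominated convergence.

The same calculation, for the Gaussian array and conditionally on $\bD$, gives
\[
\Pr\Bigl(\sup_{|w|\leq R}|Q^{[K']}-Q^{[K]}|>\varepsilon\Bigr)\leq\eta_K\qquad(K'>K).
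\]
Thus $(Q^{[K]})$ is Cauchy in probability in $\Hol(\C)$. It has a limit $Q$, and $Q(0)=1$. Finally, \eqref{eq:fixedK}, \eqref{eq:uniform} and Lemma~\ref{lem:together} give $Q_n\tod Q$.
\end{proof}

\begin{remark}
The reduction in Step~3 and the truncation through orthogonal minors in Step~4 are those of \citet{Vianna}. Orthogonality of minors was used earlier for characteristic polynomials by \citet{BCG}. The integral formula for $\Phi_t$ replaces Vianna's subset counting and localization.

The main difference lies in the treatment of $A_n$. Vianna obtains \eqref{eq:l2} from the growing-window universality theorem of \citet{TV}, a Strassen coupling, and the rigidity estimate of \citet{AltEK}. Delocalization of singular vectors is taken there from the local law of \citet{AjankiEK}. Steps~1 and~2 replace all of these inputs.

The idea of sampling rows of the inverse and projecting columns is due to \citet[Lemmas~3.1 and~3.3]{TV}, and \eqref{eq:Z} is a form of their Lemma~5.3. The tail bound in \eqref{eq:two} is the familiar negative-second-moment argument, which Vianna applies to the Gaussian matrix. Tao and Vu bound $\max_i|y_i|$ by a power of $n$. This forces a growing sample and a quantitative central limit theorem, and they prove delocalization of $W$ separately. The observation here is that a bounded density makes the average $\mu_n$ tight. A sample of fixed size then suffices, and delocalization of both $U$ and $W$ follows from \eqref{eq:two}. We do not obtain the polynomial rates of \citet{TV} or of \citet[Theorem~B.1]{Vianna}, which need no density bound.
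\end{remark}

\subsection{The spectrum at the origin}

Let $\mathcal Z_n:=\sum_\lambda\delta_{\sqrt n\lambda}$, where $\lambda$ runs over the eigenvalues of $M_n$ with multiplicity. Denote their moduli by $R_{n,1}\leq\dots\leq R_{n,n}$. Thus the inner and outer spectral radii are $\rho_{\min}(M_n)=R_{n,1}$ and $\rho_{\max}(M_n)=R_{n,n}$.

\begin{theorem}[Microscopic universality]\label{thm:spectrum}
The zero process $\mathcal Z(Q)$ has the law of $\Gin$. Under Assumption~\ref{ass}, for each fixed $k$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mathcal Z_n\tod\Gin$;
\item $(\sqrt nR_{n,j})_{j\leq k}\tod(R_j)_{j\leq k}$;
\item $(R_{n,n-j+1}/\sqrt n)_{j\leq k}\tod(R_j^{-1})_{j\leq k}$;
\item $\sqrt n\,\rho_{\min}(M_n)\tod R_1$ and $\rho_{\max}(M_n)/\sqrt n\tod R_1^{-1}$;
\item $\mathcal Z_n(\Omega)\tod\Gin(\Omega)$ for each bounded Borel set $\Omega$ with Lebesgue-null boundary.
\end{enumerate}
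Here $R_1^2<R_2^2<\cdots$ are distributed as the order statistics of independent variables $\Gamma_j\sim\operatorname{Gamma}(j,1)$, $j\geq1$. In particular, $\Gin(\{|z|\leq a\})$ is distributed as a sum of independent Bernoulli variables with means $1-e^{-a^2}\sum_{\ell<j}a^{2\ell}/\ell!$, $j\geq1$.
\end{theorem}

\begin{proof}
Since $Q_n(w)=\det(M_n-wI/\sqrt n)/\det M_n$, we have $\mathcal Z_n=\mathcal Z(Q_n)$. By Hurwitz's theorem, $\mathcal Z$ is continuous at every nonzero entire function. Theorem~\ref{thm:field} therefore gives $\mathcal Z_n\tod\mathcal Z(Q)$, whatever the entry laws.

We identify the limit using two Ginibre matrices. The eigenvalues of $M_n$ then form the spherical ensemble \citep{Krishnapur}, so $\mathcal Z_n$ is determinantal with kernel
\[
\frac1\pi\,\frac{(1+z\overline w/n)^{n-1}}{(1+|z|^2/n)^{(n+1)/2}(1+|w|^2/n)^{(n+1)/2}} .
\]
This converges locally uniformly to $K_\infty$. Locally uniform convergence of continuous Hermitian kernels implies convergence in law of the determinantal processes \citep[Proposition~3.10]{ST}. Hence $\mathcal Z(Q)$ has the law of $\Gin$, and (i) follows.

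Almost surely, $\Gin$ has no point in a given Lebesgue-null set. So (i) gives joint convergence of the counts in finitely many sets as in (v). This proves (v). It also proves (ii), because $\sqrt nR_{n,j}\leq a$ exactly when $\mathcal Z_n(\{|z|\leq a\})\geq j$. Part (iii) is (ii) for $M_n^{-1}=B_nA_n^{-1}$, and (iv) is the case $k=1$. The description of the moduli is Kostlan's theorem \citep[Theorem~4.7.3]{HKPV}, and the Bernoulli variables are the indicators of $\{\Gamma_j\leq a^2\}$.
\end{proof}

\begin{remark}
\citet{CGX} proved (i) and (iv) under approximate matching of four moments, and raised the second-moment question that \citet{Vianna} answered. The deduction above follows those two papers.
\end{remark}

\subsection{Several perturbation directions}

Keep $A_n$ as in Assumption~\ref{ass}, and fix $r\geq1$ and a positive definite Hermitian $r\times r$ matrix $\Sigma$. Let $B_n^{(1)},\dots,B_n^{(r)}$ be jointly independent of $A_n$. Suppose that the vectors $((B_n^{(\ell)})_{ij})_{\ell\leq r}$ are independent copies of a vector $\boldsymbol\Xi$, whose law may depend on $n$, with
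\[
\E[\boldsymbol\Xi]=0,\qquad\E[\boldsymbol\Xi\boldsymbol\Xi^*]=\Sigma,\qquad\E[\boldsymbol\Xi\boldsymbol\Xi^\top]=0,\qquad\E|\boldsymbol\Xi|^4\leq L .
\]
Let $G^{(1)},\dots,G^{(r)}$ be infinite arrays, independent of $\bD$, whose entry vectors are independent and Gaussian with the same first and second moments. For $\bz\in\C^r$, put $B_n(\bz):=\sum_\ell z_\ell B_n^{(\ell)}$ and $G_K(\bz):=\sum_\ell z_\ell G_K^{(\ell)}$. The entries of these matrices have variance $\sigma_{\bz}^2:=\bz^\top\Sigma\overline{\bz}$. Define
\[
Q_n(\bz):=\frac{\det(A_n-B_n(\bz)/\sqrt n)}{\det A_n},\qquad
Q_\Sigma^{[K]}(\bz):=\det\bigl(I_K-\diag(D_1,\dots,D_K)G_K(\bz)\bigr).
\]

\begin{theorem}[Multivariate determinant field]\label{thm:multi}
In $\Hol(\C^r)$, the polynomials $Q_\Sigma^{[K]}$ converge in probability to some $Q_\Sigma$ with $Q_\Sigma(0)=1$, and $Q_n\tod Q_\Sigma$. For $\bv\neq0$, the function $w\mapsto Q_\Sigma(w\bv)$ has the law of $w\mapsto Q(\sigma_{\bv}w)$. The zeros of $w\mapsto Q_n(w\bv)$ converge in law to the image of $\Gin$ under $z\mapsto z/\sigma_{\bv}$.
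\end{theorem}

\begin{proof}
Steps~1 and~2 are unchanged. For Step~3, we need Lemma~\ref{lem:clt} with coordinates $\xi_j$ that are copies of $\boldsymbol\Xi$. A real linear functional of the vectors $\sum_j(F_n)_{aj}\xi_j$, $a\leq m$, has the form $\Re\sum_j\beta_j^\top\xi_j$, where $\beta_j=\sum_a(F_n)_{aj}t_a$ and $t_a\in\C^r$. Orthonormality of the rows gives the Gaussian variance $\frac12\sum_at_a^\top\Sigma\overline{t_a}$, and also $\sum_j|\beta_j|^4\leq\max_j|\beta_j|^2\sum_a|t_a|^2\to0$. So Lyapunov's theorem applies as before.

In Step~4, the matrix $B_n(\bz)$ has independent centered entries for each fixed $\bz$. Thus \eqref{eq:pointwise} holds with $\sigma_{\bz}^2\leq\|\Sigma\||\bz|^2$ in place of $|w|^2$. The mean-value inequality on balls of $\C^r$ gives \eqref{eq:uniform}, and its Gaussian counterpart, with $4^r\Phi_{4R^2\|\Sigma\|,K}$ in place of $4\Phi_{4R^2,K}$. Both convergences follow.

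Finally, $G_K(\bv)$ has the law of $\sigma_{\bv}G_K$. So $w\mapsto Q_\Sigma^{[K]}(w\bv)$ and $w\mapsto Q^{[K]}(\sigma_{\bv}w)$ have the same law. Let $K\to\infty$, and use Hurwitz's theorem and Theorem~\ref{thm:spectrum} for the zeros.
\end{proof}

\appendix

\section{Proof of the small-ball bound}\label{app:ball}

We follow the Fourier method of \citet[Theorem~1.1]{RV}, who treat real coordinates; a version for planar densities appears in \citet[Lemma~7.1]{Han}. Instead of the Brascamp--Lieb inequality, we use H\"older's inequality with Cauchy--Binet weights, a device familiar from that theory \citep{Barthe}.

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
Let $\xi'$ be an independent copy of $\xi$, and let $\psi(z):=\E\exp(\mathrm i\Re(\overline z\chi))$ be the characteristic function of $\chi:=\xi_1-\xi_1'$. Then $0\leq\psi\leq1$, and $\int_\C\psi\leq4\pi^2L$ by Plancherel's theorem.

The variable $\chi$ has density at most $L$, and $\Pr(|\chi|\leq2)\geq1/2$. For $z\neq0$ and $0<\delta<1$, consider the points $u$ with $|u|\leq2$ for which $\Re(\overline zu)$ lies within $\delta\min(1,|z|)$ of $2\pi\mathbb Z$. They are covered by at most $3\max(1,|z|)$ strips of width $2\delta/\max(1,|z|)$, so their area is at most $24\delta$. Take $\delta=1/(96L)$. With probability at least $1/4$, the variable $\chi$ lies in the disc but outside this set. Hence
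\[
1-\psi(z)=\E\bigl[1-\cos\Re(\overline z\chi)\bigr]\geq c\min(1,|z|^2),
\]
and therefore
\begin{equation}\label{eq:psi}
\int_\C\psi^q\leq\int_\C e^{-cq|z|^2}+e^{-c(q-1)}\int_\C\psi\leq\frac Cq,\qquad q\geq1 .
\end{equation}

Write $P=WW^*$, where $W$ has $d$ orthonormal columns. Let $w_j$ be the rows of $W$, and put $p_j:=|w_j|^2\leq1$, so that $\sum_jp_j=d$. For a set $S$ of $d$ row indices, let $W_S$ be the corresponding square submatrix and $\omega_S:=|\det W_S|^2$. The Cauchy--Binet formula gives
\[
\sum_S\omega_S=1,\qquad\sum_{S\ni j}\omega_S=1-\det(I_d-w_j^*w_j)=p_j .
\]
From now on, $S$ ranges over the sets with $\omega_S>0$. The characteristic function of $W^*(\xi-\xi')$ at $u\in\C^d$ is
\[
\prod_j\psi(w_ju)=\prod_S\Bigl(\prod_{j\in S}\psi(w_ju)^{1/p_j}\Bigr)^{\omega_S}.
\]
Apply H\"older's inequality, then the change of variables $u\mapsto W_Su$, whose real Jacobian is $\omega_S$, and then \eqref{eq:psi}. By the weighted arithmetic--geometric mean inequality,
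\[
\int_{\C^d}\prod_j\psi(w_ju)\,\mathrm du
\leq\prod_S\Bigl(\frac{C^d}{\omega_S}\prod_{j\in S}p_j\Bigr)^{\omega_S}
\leq C^d\sum_S\prod_{j\in S}p_j\leq\frac{C^dd^d}{d!}\leq(eC)^d .
\]
By Fourier inversion, $W^*(\xi-\xi')$ has density at most $C^d$. A ball of radius $2t\sqrt d$ in $\C^d$ has volume $(4\pi t^2d)^d/d!\leq(4\pi et^2)^d$, so
\[
\Pr\bigl(|P\xi|\leq t\sqrt d\bigr)^2\leq\Pr\bigl(|W^*(\xi-\xi')|\leq2t\sqrt d\bigr)\leq(Ct)^{2d}.
\]
For $d\geq5$, it follows that $d^2\,\E|P\xi|^{-4}\leq\int_0^\infty4t^{-5}\min(1,Ct)^5\,\mathrm dt$, which is a finite constant.
\end{proof}

\section{Removing the fourth moment}

This appendix is not needed for the results above.

\begin{theorem}
Theorems~\ref{thm:field}, \ref{thm:spectrum} and~\ref{thm:multi} remain true if the fourth-moment bounds are replaced by uniform integrability, over $n$, of the squared moduli of the entries. In particular, for fixed entry laws no moment beyond the second is needed.
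\end{theorem}

\begin{proof}
Lemma~\ref{lem:ball} does not use the fourth moment. Lemma~\ref{lem:clt} and its vector form hold by Lindeberg's theorem. The only other use of the fourth moment was the tightness of $\mu_n$, which served to prove \eqref{eq:theta} and to control the sampling error in \eqref{eq:sample}.

Given $\varepsilon>0$, truncate and recenter the entries of $A$. This writes each of them as a centered variable bounded by a constant $b_\varepsilon$ independent of $n$, plus a centered variable of variance at most $\varepsilon$. Splitting the numerator in \eqref{eq:Z} accordingly gives $Z_i\leq Z_i'+Z_i''$, with $\E[(Z_i')^4]\leq C(1+b_\varepsilon^4)$ and $\E[(Z_i'')^2]\leq C\varepsilon$. Hence the variables $Z_i^2$ are uniformly integrable over $i$ and $n$. Since $\kappa$ is tight, \eqref{eq:Z} shows that
\[
\tau_n(b):=\frac1n\sum_i|y_i|^2\mathbf 1_{\{|y_i|>b\}}
\]
tends to zero in probability as $b\to\infty$, uniformly in $n$.

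Now $n^{-1}\max_i|y_i|^2\leq b^2/n+\tau_n(b)$, and this bound for $A^\top$ gives \eqref{eq:theta}. Separating the rows with $|y_i|\leq b$ from the others replaces \eqref{eq:sample} by
\[
\E\bigl[\|k^{-1}Y^*Y-T^*T\|_{\HS}\bigm|\mathcal S\bigr]\leq b^2/\sqrt k+2\tau_n(b).
\]
With $b=k^{1/8}$, the right side tends to zero in probability as $k\to\infty$, uniformly in $n$, as Step~2 requires.
\end{proof}

\end{document}
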